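\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cF}{{\cal F}}
\newcommand{\hb}{\bar h}
\newcommand{\zb}{\bar z}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}

\begin{center}
{\large\bf Conformal weights and the asymptotic factorisation\\ of form factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We obtain the general pattern of asymptotic factorisation in unitary
integrable field theories with diagonal scattering, with or without internal
symmetries. When a group of particles is boosted by $\alpha$, the form factors
of an operator of weights $(h,\hb)$ behave as $e^{(h-k)\alpha}$ times a finite
sum of products of form factors of operators of weights $(h,k)$ and $(k,\hb)$.
Operators of lower dimension can enter only if $h$ or $\hb$ reaches $1-\Delta$,
where $\Delta$ is the weight of the perturbation. We also derive a sum rule for
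the weights which requires neither zero spin nor an expectation value. The
derivation uses the form factor equations, positivity and stated assumptions
on the short distance behaviour.
\end{abstract}

\noindent
{\bf 1.} A massive integrable theory with action
\begin{equation}
{\cal A}={\cal A}_{CFT}+g\int d^2x\,\varphi(x)\,,
\end{equation}
where $\varphi$ has weights $(\Delta,\Delta)$ and $\Delta<1$, is described by
scaling operators at short distances and by particles at long ones. The form
factors (FF) $F^\Phi(X)=\langle0|\Phi(0)|X\rangle$ connect the two
descriptions. Here $X$ is an ordered list of particles, and $X+\alpha$ will
denote the same list with all rapidities increased by $\alpha$. The equations
which determine the FF \cite{KW,Smirnov} involve the spin and charges of
$\Phi$, but not its dimension. Delfino, Simonetti and Cardy \cite{DSC} supplied
two tools for identifying their solutions. They argued from a massless limit
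that, without internal symmetries, a relevant scalar scaling operator obeys
\begin{equation}
\lim_{\alpha\to+\infty}F^\Phi(A+\alpha,B)=
\frac{F^\Phi(A)\,F^\Phi(B)}{\langle\Phi\rangle}\,,
\label{dsc}
\end{equation}
and they expressed its weight through the trace $\Theta$ of the stress tensor,
\begin{equation}
h=-\frac1{4\pi\langle\Phi\rangle}\int d^2x\,
\langle\Theta(x)\Phi(0)\rangle_c\,.
\label{dscsum}
\end{equation}
They left open what replaces (\ref{dsc}) when symmetries are present.

Factorisation has been verified on explicit solutions of many models, both
before and since \cite{Smirnov,KM,CF,FP,LP,BFK}. The operators on the right
are often different from $\Phi$, a fact whose lack of explanation was stressed
in \cite{CF}. For descendants, the two chiral levels are found to go to the two
factors \cite{DN,LP}. In the $O(n)$ sigma model a relation to anomalous
dimensions was conjectured in \cite{BW}. The closest general results are the
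bound $y\le h$ on the growth exponent $y$ \cite{DM}, and the work of Delfino
\cite{Delfino}. He showed that boosting one particle to infinity maps solutions
into solutions, determined $y$ modulo integers, and asked whether the
factorising solutions are the primary fields. These results do not give the
dimensions of the operators produced in the limit. Our purpose is to determine
them.

We consider a unitary ultraviolet theory with discrete spectrum, perturbed to a
theory with one vacuum, finitely many species and diagonal amplitudes
$S_{ab}(\theta)$. These are rational in $e^\theta$ and are phases for real
$\theta$. Bound states are allowed. The lightest mass is set to 1. A state $X$
has $n(X)$ particles and momenta $P_\pm=\sum_im_ie^{\pm\theta_i}$, and $\sum_X$
is the sum over states with measure $\frac1{n!}\prod_i\frac{d\theta_i}{2\pi}$.
The {\em charge} of a state is its collection of additive quantum numbers,
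conserved by fusion and annihilation. By crossing and the bootstrap, the phases
$\chi_{ab}=S_{ab}(+\infty)$ are multiplicative in the charges, and we write
$\chi(A,B)=\prod_{a\in A,b\in B}\chi_{ab}$. Throughout, $\epsilon>0$ is
arbitrarily small and $C$ denotes constants. We make three assumptions.

\smallskip
{\em a) Form factors.} An operator has a spin $s$, a charge, and semi-locality
phases $\omega_a$ which are multiplicative in the charge. Its FF satisfy
\begin{equation}
\begin{gathered}
F(X+t)=e^{st}F(X)\,,\qquad F(a+2\pi i,X)=\omega_aF(X,a)\,,\\
F(\ldots,a,b,\ldots)=S_{ab}(\theta_a-\theta_b)F(\ldots,b,a,\ldots)\,,\\
-i\mathop{\rm Res}_{\theta_{\bar a}=\theta_a+i\pi}F(\bar a,a,X)=
\Big[1-\omega_a^{-1}\prod_{b\in X}S_{ab}(\theta_a-\theta_b)\Big]F(X)\,,
\end{gathered}
\label{axioms}
\end{equation}
and the bound state residue equations. They have the usual form \cite{KW}: a
Laurent polynomial in the $e^{\theta_i}$, times real powers of the
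$e^{\theta_i}$, times $\prod_{i<j}R_{a_ia_j}(\theta_i-\theta_j)$. Here $R_{ab}$
is the minimal two-particle FF divided by a fixed factor carrying the poles. In
the strip $0\le\im\theta\le2\pi$ it has finitely many poles, all interior and
on the imaginary axis. As $\re\theta\to\pm\infty$ in a horizontal strip, it is
a pure exponential times $1+O(e^{-|\re\theta|/2})$.

\smallskip
{\em b) Operator space.} For given charge and $\omega$, let $\cF(h,\hb)$ be the
space of solutions of spin $h-\hb$ such that, for every $p\ge0$ and
$\Lambda,\kappa\ge1$,
\begin{equation}
Z_p(\Lambda,\kappa)\equiv
\sum_{X:\,P_+\le\Lambda,\,P_-\le\kappa}(1+n)^p\,|F(X)|^2
\le C_{p,\epsilon}\,\Lambda^{2h+\epsilon}\kappa^{2\hb+\epsilon}\,.
\label{Z}
\end{equation}
By Lorentz invariance it is enough to check this at $\kappa=1$, or at
$\Lambda=1$. For $p=0$ it says that the two-point function is no more singular
than $z^{-2h}\zb^{-2\hb}$, up to $\epsilon$. For $p>0$ it adds that the number
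of particles produced grows more slowly than any power of the energy; the
expected growth is logarithmic \cite{HSZ}. We assume that $\cF(h,\hb)$ is
spanned by the finitely many scaling operators with these quantum numbers and
with weights $(h-\eta,\hb-\eta)$, $\eta\ge0$. This is the customary
identification of the massive and conformal operator spaces.

\smallskip
{\em c) Operator products.} For a scaling operator with $h<1-\Delta$ and a
smooth wave packet $X$ of compact support,
\begin{align}
\|\Pi_{\Lambda,\kappa}\Phi(0)|X\rangle\|^2&\le
C\Lambda^{2h+\epsilon}\kappa^{2\hb+\epsilon}\qquad(\Lambda,\kappa\ge1)\,,
\label{ope1}\\
\lim_{z\to0}z^2\langle0|T(z,\zb)\Phi(0)|X\rangle&=
h\,\langle0|\Phi(0)|X\rangle\qquad(\zb\ \mbox{fixed})\,,
\label{ope2}
\end{align}
where $\Pi_{\Lambda,\kappa}$ projects on $P_+\le\Lambda$, $P_-\le\kappa$.
The same holds with the chiralities exchanged. These are the standard
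light-cone expansions of conformal perturbation theory \cite{Zam}. In
particular, the corrections to (\ref{ope2}) of order $g^l$ carry powers
$z^{h'-h+l(1-\Delta)}$ with $h'\ge0$, which vanish when $h<1-\Delta$.

\smallskip
Take now $\Phi\in\cF(h,\hb)$, and a charge $q$ such that $F^\Phi(A,B)\not\equiv0$
for some $A$ of charge $q$. We shall show that there is a number $k\ge0$ such
that, for all $A$ of charge $q$ and all $B$,
\begin{equation}
\lim_{\alpha\to+\infty}e^{-(h-k)\alpha}F^\Phi(A+\alpha,B)=
\sum_jF^{\Phi'_j}(A)\,F^{\Phi''_j}(B)\,.
\label{main}
\end{equation}
The sum is finite and not identically zero, and its terms have the following
properties.

\begin{itemize}
\item[(I)] $\Phi'_j\in\cF(h,k)$ and $\Phi''_j\in\cF(k,\hb)$.
\item[(II)] Let $\Phi$ be a scaling operator of weights $(h,\hb)$. If
$h<1-\Delta$, the $\Phi'_j$ are scaling operators of weights exactly $(h,k)$.
If $\hb<1-\Delta$, the $\Phi''_j$ are scaling operators of weights exactly
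$(k,\hb)$.
\end{itemize}

\noindent
Thus each group of particles keeps one of the weights of $\Phi$, the remaining
weight $k$ is common to the two factors, and the growth exponent is a
difference of conformal weights. Statement (I) holds for all operators,
including descendants. Neither a massless limit nor a non-zero expectation
value will be assumed.

\vspace{0.8cm}
\noindent
{\bf 2.} We first prove (\ref{main}) and (I), which do not require {\em c)}.
Put $f(t)=F^\Phi(A+t,B)$. Taking each particle of $A$ around the operator and
back through $B$ gives
\begin{equation}
f(t+2\pi i)=f(t)\prod_{a\in A}\omega_a
\prod_{a\in A,\,b\in B}S_{ab}(\theta_a-\theta_b+t)^{-1}\,.
\label{mono}
\end{equation}
Hence $|f|$ is the same on the two edges of the strip $0\le\im t\le2\pi$. By
{\em a)}, $f$ behaves as a multiple of $e^{yt}$ for $\re t\to+\infty$. By
(\ref{mono}), $e^{2\pi iy}=\prod_a\omega_a/\chi(A,B)$, so that $y$ is fixed by
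$q$ modulo integers.

Since $Z_0$ is non-decreasing, (\ref{Z}) implies $h,\hb\ge0$. If $A$ and $B$
are not empty, the states near $(A+t,B)$ give $e^{2yt}\le CZ_0(Ce^t,C)$, and so
$y\le h$, as in \cite{DM}. If $A$ or $B$ is empty, then $y=0$ or $y=s$, and
again $y\le h$. Exchanging the two groups gives $f=O(e^{\hb|\re t|})$ for
$\re t\to-\infty$. From now on $y$ denotes the largest exponent occurring at
charge $q$, and
\begin{equation}
k=h-y\,,\qquad v(A,B)=\lim_{t\to+\infty}e^{-yt}f(t)\,.
\label{v}
\end{equation}

The limit is locally uniform in complex rapidities, so it commutes with
residues. Fusing or annihilating particles within a group leaves $q$ unchanged,
and every amplitude linking the two groups tends to $\chi_{ab}$. Therefore $v$
satisfies {\em a)} in the variables $A$ and, after the relevant particles have
been moved through $A$, in the variables $B$. The spins and phases are
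\begin{equation}
s'=h-k\,,\quad\omega'_a=\frac{\omega_a}{\chi(a,B)}\,;\qquad\quad
s''=k-\hb\,,\quad\omega''_b=\omega_b\,\chi(A,b)\,.
\label{qn}
\end{equation}
This step follows \cite{BW,Delfino}.

The dimension of an operator depends on states with arbitrarily many particles,
so we need to control (\ref{v}) uniformly in their number. Let the rapidities
be non-negative in $A$ and non-positive in $B$. Put $\nu=1+n(A)n(B)$, fix an
integer $\lambda>2(h+\hb)$, and let $p_0=2\lambda+4|y|$. We claim that
\begin{equation}
|e^{-yt}f(t)|^2\le C\nu^{p_0}I\,,\qquad
I=\int_{-\infty}^\infty dt'\,e^{-\lambda|t'|}\,|f(t')|^2\,,
\label{key}
\end{equation}
whenever $e^{\re t}\ge C\nu^2$ and $0\le\im t\le2\pi$, with $C$ independent of
$A$ and $B$.

The factors $R$ linking $A$ to $B$ have at most $C\nu$ poles $t_j$ in the
strip, counted with multiplicity, and $\re t_j\le0$. The function
\begin{equation}
\phi(t)=f(t)\,\Big(\cosh\frac{t-i\pi}4\Big)^{-2\lambda}
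\prod_j\frac{e^{t/2}-e^{t_j/2}}{e^{t/2}-e^{t_j^*/2}}
\label{phi}
\end{equation}
is holomorphic in the strip. Its second factor is comparable with
$e^{-\lambda|\re t|/2}$, so $\phi$ decays at both ends. The product over $j$
has modulus one on the edges, so the integral of $|\phi|^2$ along either edge
is at most $CI$. Cauchy's formula and the Schwarz inequality then give
\begin{equation}
|\phi(\sigma+i\tau)|\le C\big[\tau^{-1/2}+(2\pi-\tau)^{-1/2}\big]I^{1/2}\,.
\end{equation}
Define $t_0$ by $e^{t_0/2}=C_0\nu$, with $C_0$ a large constant. On the segment
$\re t=t_0$ each factor of the product in (\ref{phi}) is $1+O(1/C_0\nu)$.
The whole product is therefore bounded above and below by positive constants,
and
\begin{equation}
\int_0^{2\pi}d\tau\,|f(t_0+i\tau)|\le C\nu^\lambda I^{1/2}\,.
\label{segment}
\end{equation}
By {\em a)} and the definition of $y$ we can write
$e^{-yt}f(t)=\rho(t)Q(e^{-t})$, where $Q$ is a polynomial and $\rho$ is the
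product of the $\nu-1$ linking factors $R$, each divided by its leading
asymptotic term. For $\re t\ge t_0$ each of these is again $1+O(1/C_0\nu)$, so
$|\rho|$ is bounded above and below. Then (\ref{segment}) bounds the mean of
$|Q|$ on the circle of radius $e^{-t_0}$ by $C\nu^{\lambda+2|y|}I^{1/2}$.
Cauchy's formula gives the same bound for $|Q|$ throughout the disc of radius
$e^{-t_0-1}$. This proves (\ref{key}).

Now let $B$ consist of $r$ given particles, whose rapidities range over a
compact set $K$. Since $v$ is covariant under boosts of $B$, we may take them
to be non-positive. The condition $P_-(A)\le1$ makes the rapidities of $A$
non-negative. We let $t\to\infty$ in (\ref{key}) and sum over $A$. A state of
$n+r$ particles contains at most $(n+r)^r$ choices of $B$, and so
\begin{multline}
\int_KdB\sum_{A:\,P_+\le\Lambda,\,P_-\le1}(1+n)^p\,|v(A,B)|^2\\
\le C\int dt\,e^{-\lambda|t|}\,
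Z_{p+p_0+r}\big(e^t\Lambda+C,\;e^{-t}+C\big)\le C\Lambda^{2h+\epsilon}\,.
\label{summed}
\end{multline}
Hence $v(\cdot,B)$, smeared over $B$, belongs to $\cF(h,k)$. This space is
finite-dimensional, so the smearing can be removed. Exchange now the roles of
the groups, keeping $A$ in a compact set and summing over $B$ with $P_+\le1$,
$P_-\le\kappa$. The same estimate gives $C\kappa^{2\hb+\epsilon}$, so that
$v(A,\cdot)\in\cF(k,\hb)$. Finally, let the $\Phi'_j$ be a basis of the span of
the functions $v(\cdot,B)$. The coefficients of $v$ in this basis are linear
combinations of finitely many $v(A_i,\cdot)$, and define the $\Phi''_j$. This
proves (\ref{main}) and (I).

\vspace{0.8cm}
\noindent
{\bf 3.} To exclude operators of lower dimension we express the weight $h$
itself through the large rapidity limit. The use of this limit to compute short
distance singularities goes back to Smirnov's treatment of current algebra
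\cite{Smirnov}.

Write each state other than the vacuum as $Y=W+\alpha$, with $W$ at rest and of
mass $M$, and define $\sum'_W$ by $\sum_Y=\sum'_W\int d\alpha$. Let $\bar W$ be
the list of the antiparticles of $W$ in reverse order. We shall show that a
scaling operator with $h<1-\Delta$, of any spin and charge, satisfies
\begin{equation}
h\,F^\Phi(X)=-{\sum_W}'\,\frac{F^\Theta(W)}{M^2}\,
\lim_{\alpha\to+\infty}F^\Phi(\bar W+\alpha,X)
\label{sumrule}
\end{equation}
for every $X$, and that the series converges absolutely. When $X$ is the vacuum
this is (\ref{dscsum}).

Only neutral $W$ contribute. For $q=0$ the exponent is an integer by
(\ref{mono}), it is at most $h<1$, and the empty group gives zero. Thus $y=0$,
and the limit in (\ref{sumrule}) exists. We call it $(L_WF)(X)$. By (I) and
(\ref{qn}), $L_W$ maps $\cF(h,\hb)$ into itself.

Let $X$ be a wave packet of $r$ particles supported in $K$. Conservation of the
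stress tensor, $\bar\partial T+\frac14\partial\Theta=0$, gives
$F^T=-P_+F^\Theta/4P_-$. For $0<z\le1$ we then have
\begin{equation}
z^2\langle0|T(z,1)\Phi(0)|X\rangle=-\frac{z^2}4\sum_Y\frac{P_+}{P_-}\,
F^\Theta(Y)\,e^{-(zP_++P_-)/2}\,\langle Y|\Phi(0)|X\rangle\,.
\label{spectral}
\end{equation}
We split the sum according to whether or not $P_-(Y)$ exceeds
$c\,(1+n(Y))^{-2}$, with $c$ a small constant.

In the first part $P_+/P_-\le C(1+n)^2P_+$. Divide it into cells
$e^{i-1}<P_+\le e^i$, $e^{j-1}<P_-\le e^j$, with $i=0$ standing for all
$P_+\le1$ and $j=0$ for all $P_-\le1$. In each cell apply the Schwarz
inequality, using (\ref{Z}) with $p=4$ for $\Theta$, and (\ref{ope1}) for
$\Phi$. This part is then bounded by
\begin{equation}
Cz^2\sum_{i,j\ge0}e^{i(1+\Delta+h+\epsilon)}\,e^{j(\Delta+\hb+\epsilon)}
\exp\Big(-\frac{ze^{i-1}+e^{j-1}}2\Big)=O\big(z^{1-\Delta-h-\epsilon}\big)\,,
\end{equation}
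and vanishes as $z\to0$.

In the second part all rapidities in $Y$ exceed those in $X$. There are no
disconnected terms, and crossing gives
$\langle Y|\Phi|X\rangle=F^\Phi(\bar Y+i\pi,X)$. We apply (\ref{key}) with
$A=\bar W+\log M$, for which $P_-(A)=1$, and with $t=i\pi-\log P_-(Y)$. The
condition on $t$ is met if $c$ is small enough. We obtain
$|\langle Y|\Phi|X\rangle|\le b(W)$, independently of $\alpha$, where
\begin{equation}
b(W)^2=C(1+n)^{p_0}\int_KdB\int dt\,e^{-\lambda|t|}\,
|F^\Phi(\bar W+\log M+t,B)|^2\,.
\end{equation}
The state $\bar W+\log M+t$ has $P_+=M^2e^t$ and $P_-=e^{-t}$. Splitting the
integral over $t$ into unit intervals and using (\ref{Z}) as in
(\ref{summed}), we find the first of the bounds
\begin{equation}
{\sum_{M\le\mu}}'\,b(W)^2\le C\mu^{4h+\epsilon}\,,\qquad
{\sum_{M\le\mu}}'\,|F^\Theta(W)|^2\le C\mu^{4\Delta+\epsilon}\,.
\end{equation}
The second is (\ref{Z}) for $\Theta$, restricted to $0\le\alpha\le1$. The
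masses between $\mu/2$ and $\mu$ therefore contribute
$O(\mu^{2(h+\Delta-1)+\epsilon})$ to $\sum'_W|F^\Theta|\,b/M^2$, and this
series converges.

For fixed $W$, the integral over $\alpha$ in (\ref{spectral}) is taken with the
measure $\frac14z^2e^{2\alpha}\exp(-zMe^\alpha/2)\,d\alpha$. Its total mass is
$1/M^2$, and it escapes to $\alpha=+\infty$ as $z\to0$. In that limit
$e^{-P_-/2}\to1$ and the matrix element tends to $(L_WF)(X)$, the shift by
$i\pi$ being immaterial because $y=0$. Dominated convergence and (\ref{ope2})
now give (\ref{sumrule}). It passes from wave packets to sharp rapidities
because $\cF(h,\hb)$ is finite-dimensional.

We can now prove (II). Define
\begin{equation}
D=-{\sum_W}'\,M^{-2}F^\Theta(W)\,L_W\,.
\end{equation}
By (\ref{sumrule}) and {\em b)}, on every space $\cF(h,\hb)$ with $h<1-\Delta$
this operator is diagonal in the basis of scaling operators, and its
eigenvalues are their first weights. Return to a general charge $q$, with
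exponent $y$, and write $V_BF=v(\cdot,B)$. By {\em a)},
\begin{equation}
e^{-yt}\,F^\Phi(\bar W+t+t',\,A+t,\,B)
\end{equation}
is a Laurent polynomial in $e^{-t}$ and $e^{-t'}$, times a factor tending to 1
as $t,t'\to\infty$. No negative power of $e^{-t'}$ occurs, because $W$ is
neutral. No negative power of $e^{-t}$ occurs, because $(\bar W,A)$ has charge
$q$. The two limits therefore commute: $V_BL_WF=L_WV_BF$. Moreover $V_B$ is
linear on the finite-dimensional span of the $L_WF$, so it can be taken inside
the sum over $W$. Hence
\begin{equation}
D\,V_BF=V_B\,DF=h\,V_BF\,.
\end{equation}
Since $V_BF\in\cF(h,k)$, it contains only scaling operators of weights exactly
$(h,k)$. Exchanging $P_+$ with $P_-$ and $T$ with $\bar T$ gives the statement
for $\Phi''_j$. This completes the proof.

The case $q=0$, in which $k=h$, has two consequences. Suppose first that $\Phi$
is a neutral scalar with $h<1-\Delta$, and that no other neutral scalar has the
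same $h$ and $\omega$. By (II) the right hand side of (\ref{main}) is
$uF^\Phi(A)F^\Phi(B)$ for some constant $u$, and taking $B$ empty gives
$u\langle\Phi\rangle=1$. We have thus derived both $\langle\Phi\rangle\ne0$ and
(\ref{dsc}), for neutral $A$ and $B$. Conversely, a solution in $\cF(h,h)$
which obeys (\ref{dsc}) is an eigenvector of every $L_W$, hence of $D$, and so
is a scaling operator. For non-degenerate weights below $1-\Delta$, the
factorising solutions are therefore precisely the scaling operators. This
answers the question of \cite{Delfino} in that range.

Secondly, let $\Phi$ be any scaling operator with $h<1-\Delta$, and choose $X$
with $F^\Phi(X)\ne0$. For neutral $A$, the limit of
$F^\Phi(A+\alpha,X)/F^\Phi(X)$ gives the FF of a neutral scalar of weights
$(h,h)$ and expectation value 1. In particular, every order parameter in this
range is degenerate with a neutral operator which has an expectation value. No
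self-duality has been assumed.

\vspace{0.8cm}
\noindent
{\bf 4.} The thermal Ising model above $T_c$, with $\Delta=1/2$, illustrates
both the sum rule and the role of the threshold. The only FF of $\Theta$ in
(\ref{sumrule}) is $-2\pi i\sinh(\theta_{12}/2)$. Those of the magnetisation
$\sigma$ are proportional to $i^{(n-1)/2}\prod_{i<j}\tanh(\theta_{ij}/2)$, with
$n$ odd. Although $\langle\sigma\rangle=0$, taking for $X$ a single particle
gives
\begin{equation}
h_\sigma=\frac1{16\pi}\int d\theta\,
\frac{\sinh^2(\theta/2)}{\cosh^3(\theta/2)}=\frac1{16}\,.
\end{equation}
The energy $\varepsilon\propto\Theta$ has $h=1-\Delta$. For odd groups it
factorises into the fermions of weights $(1/2,0)$ and $(0,1/2)$, with $y=1/2$.
For even groups the right hand side of (\ref{main}) is
$\varepsilon\otimes1+1\otimes\varepsilon-\langle\varepsilon\rangle\,1\otimes1$,
which contains the identity for every choice of the additive constant in
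$\varepsilon$. This is allowed by (I), and shows that the strict inequality in
(II) cannot be relaxed.

In the Ising model in a magnetic field, $1-\Delta=15/16$, while $\sigma$ and
$\varepsilon$ have the non-degenerate weights $1/16$ and $1/2$. The
factorisation imposed on them in \cite{DS} follows from (II). In the thermal
tricritical Ising model, $1-\Delta=9/10$, and (II) gives the factorisation of
the two order parameters through disorder operators of the same weights, which
was used in \cite{E7}.

A test with non-trivial exponents is provided by the thermal perturbation of
the $Z_N$ parafermion theory, $N\ge3$. Its weights are
\begin{equation}
d^{\,l}_m=\frac{l(l+2)}{4(N+2)}-\frac{m^2}{4N}\,,\qquad|m|\le l\,.
\end{equation}
The perturbation has $\Delta=d^{\,2}_0$, and the disorder operator $\mu_l$ has
weight $d^{\,l}_l=d^{\,N-l}_{N-l}$. All of these are below $1-\Delta$. For the
lightest particle and its antiparticle, the minimal FF $F_{\rm min}(\theta)$
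grows as $e^{|\theta|/N}$, and for a suitable ordering (see \cite{FP})
\begin{equation}
F^\Theta\propto F_{\rm min}(\theta)\,,\qquad
F^{\mu_l}\propto\frac{e^{(1/2-l/N)\theta}}{\cosh(\theta/2)}\,
F_{\rm min}(\theta)\,.
\end{equation}
The exponent of $\Theta$, and those of $\mu_l$ for $\theta\to\pm\infty$, are
\begin{equation}
\frac1N=d^{\,2}_0-d^{\,2}_2\,,\qquad
\frac{1-l}N=d^{\,l}_l-d^{\,l}_{l-2}\,,\qquad
\frac{1-N+l}N=d^{\,N-l}_{N-l}-d^{\,N-l}_{N-l-2}\,,
\end{equation}
all of the predicted form $h-k$. The argument can also be run backwards, using
only $\Delta<1/2$. The exponent $1/N$ is the largest at its charge, since the
next possible value exceeds $\Delta$. By (II) there is an operator of weights
$(\Delta,\Delta-1/N)$. The last result of section 3, applied to the other
chirality, then gives a neutral scalar of weight $\Delta-1/N$. The infinite FF
series (\ref{dscsum}) for this scalar and for $\varphi$ thus differ by exactly
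$1/N$, a number read off from a two-particle FF.

Statement (I) extends to non-diagonal amplitudes with a diagonal high energy
limit, the class considered in \cite{Delfino}, under additional hypotheses. We
take $\|S'(\theta)\|\le Ce^{-\delta|\theta|}$ with $0<\delta\le1/2$, and use
only charges which are constant on multiplets. In place of the explicit form in
{\em a)}, we assume that $f$ has $O(\nu)$ poles located as before, that its
asymptotics are exponential and locally uniform, and that the largest exponent
is attained. Now $f$ is a vector, and $f(t+2\pi i)=U(t)f(t)$ with $U$ unitary
for real $t$. Choosing $e^{\delta t_0}=C_0\nu$, we obtain (\ref{segment}) for
$\|f\|$ with another power of $\nu$. For $t=\sigma+i\tau$ and $\sigma>0$, the
function $\log\|e^{-yt}f\|$ is subharmonic and equal on the two edges. Its
$\tau$-derivatives there differ by at most
$\|U'(\sigma)\|\le C\nu e^{-\delta\sigma}$. Adding the harmonic function
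$C'\nu e^{-\delta\sigma}\cos\delta(\tau-\pi)$, with $C'$ large, makes it
subharmonic on the half cylinder obtained by gluing the edges, and it is
bounded above at infinity. The Poisson inequality then replaces Cauchy's
formula for $Q$. It gives (\ref{key}) with other powers of $\nu$, and the rest
of section 2 is unchanged.

We close with the limits of these results. They are deductions from
{\em a)--c)}, and we have not established {\em b)} or {\em c)} for any
interacting model; even the convergence of the spectral series is a difficult
problem \cite{Kozlowski}. For $h\ge1-\Delta$ the weights are determined only up
to admixtures of lower dimension. We have not proved (II) for non-diagonal
scattering. Non-unitary theories, where (\ref{dsc}) is also observed, and
asymptotically free ones, where powers of the rapidity appear \cite{BW,BFK},
are not covered.

\end{document}
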